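# A short proof of the $H^2$ error estimate for Stokes flow in a periodic porous medium with defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Wolf proved an $O(\varepsilon)$ estimate in $H^2$ for the two-scale expansion of Stokes flow through a locally perturbed periodic array of obstacles. We give a short, self-contained proof, including the construction of the correctors. No second-order corrector is used. The energy estimate follows from an explicit divergence identity, and the $H^2$ estimate follows by freezing the force on each cell. The proof needs one hypothesis fewer on the obstacles and one derivative fewer on the force. It also gives the estimate up to the outer boundary.

## 1. Introduction

### 1.1 Setting

We write $\|\cdot\|_E$ for the $L^2(E)$ norm and $\langle\cdot\rangle_E$ for the mean over $E$. Spaces of scalar and vector functions are denoted alike. Repeated indices $i,j\in\{1,2,3\}$ are summed. Velocities and pressures are extended by zero outside the fluid unless stated otherwise. A *Stokes pair with force $g$* is a weak solution $(v,q)$ of
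$$-\Delta v+\nabla q=g,\qquad \operatorname{div}v=0 .$$

Let $Q=(-\frac12,\frac12)^3$. Let $O_0^{\rm per}\Subset Q$ be a nonempty open set of class $C^{2,\gamma}$ with $Q\setminus\overline{O_0^{\rm per}}$ connected. For $k\in\mathbb Z^3$ put $Q_k=Q+k$ and $O_k^{\rm per}=O_0^{\rm per}+k$. The actual obstacles are open sets $O_k$. Put
$$O^{\rm per}=\bigcup_kO_k^{\rm per},\qquad O=\bigcup_kO_k,\qquad D=\mathbb R^3\setminus\overline O,\qquad Y_k=Q_k\setminus\overline{O_k}.$$
As in [13], $Q''\supset\overline Q$ is a fixed smooth bounded domain whose translates $Q_k''=Q''+k$ satisfy $Q_k''\cap O=O_k$. Put $Y_k''=Q_k''\setminus\overline{O_k}$.

We assume the following, with constants independent of $k$.

**(A1), (A2)** $O_k\Subset Q_k$, the set $O_k$ is Lipschitz (possibly empty), and $Y_k$ is connected.

**(A3)** There are $\alpha_k>0$ with $\sum_k\alpha_k<\infty$ and
$$\{y\in O_k^{\rm per}:\operatorname{dist}(y,\partial O_k^{\rm per})>\alpha_k\}\subset O_k\subset\{y:\operatorname{dist}(y,O_k^{\rm per})<\alpha_k\}.$$

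**(A4)** Every $g\in L^2(Y_k)$ of mean zero is the divergence of some $b\in H_0^1(Y_k)$ with $\|b\|_{H^1}\le C\|g\|_{Y_k}$.

**(A5)** If $(v,q)\in H^1(Y_k'')\times L^2(Y_k'')$ is a Stokes pair with force $g\in L^2(Y_k'')$ and $v=0$ on $\partial O_k$, then
$$\|v\|_{H^2(Y_k)}+\|q\|_{H^1(Y_k)}\le C\big(\|g\|_{Y_k''}+\|v\|_{H^1(Y_k'')}+\|q\|_{Y_k''}\big).$$

All of these are hypotheses of [13]. That paper assumes the last two for every exponent in $(1,\infty)$. It also assumes a second-order version of (A4), called $(\mathrm{A4})_1$, which we do not need.

Let $(w_j^{\rm per},p_j^{\rm per})$ be the periodic Stokes pair in $\mathbb R^3\setminus\overline{O^{\rm per}}$ with force $e_j$ and zero velocity on $\partial O^{\rm per}$. The permeability matrix $A$ is defined by $Ae_j=\int_Qw_j^{\rm per}$.

A *corrector* is a Stokes pair $(w_j,p_j)$ in $D$ with force $e_j$ such that $w_j=0$ on $\partial O$ and
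$$\tilde w_j:=w_j-w_j^{\rm per}\in H^1(D),\qquad \tilde p_j:=p_j-p_j^{\rm per}\in L^2_{\rm loc}(D).$$

**Proposition 1.** *Correctors exist. Every corrector satisfies $\tilde w_j\in H^1(\mathbb R^3)$, $\tilde p_j\in L^2(D)+L^6(D)+\mathbb R$, and*
$$\sup_k\big(\|w_j\|_{H^2(Y_k)}+\|p_j\|_{H^1(Y_k)}\big)<\infty.\tag{1}$$

### 1.2 The theorem

Fix correctors for $j=1,2,3$ and a bounded Lipschitz domain $\Omega\subset\mathbb R^3$. Let $\rho=\operatorname{diam}Q''$. For $0<\varepsilon\le1$ put
$$\Omega_\varepsilon=\Omega\setminus\bigcup_{k:\ \varepsilon Q_k\subset\Omega}\varepsilon\overline{O_k},\qquad \omega_\varepsilon=\{x\in\Omega_\varepsilon:\operatorname{dist}(x,\partial\Omega)>\rho\varepsilon\}.$$
Let $(u_\varepsilon,p_\varepsilon)\in H_0^1(\Omega_\varepsilon)\times L^2(\Omega_\varepsilon)/\mathbb R$ be the Stokes pair with force $f$. The errors of the two-scale expansion are
$$r_\varepsilon=u_\varepsilon-\varepsilon^2w_j(\cdot/\varepsilon)f_j,\qquad \pi_\varepsilon=p_\varepsilon-\varepsilon p_j(\cdot/\varepsilon)f_j .$$

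**Theorem 2.** *Assume (A1)–(A5). Let $f\in W^{2,\infty}(\Omega)$ have compact support and satisfy $\operatorname{div}(Af)=0$. If $\rho\varepsilon<\operatorname{dist}(\operatorname{supp}f,\partial\Omega)$, then*
$$\varepsilon^{-2}\|r_\varepsilon\|_{\Omega_\varepsilon}+\varepsilon^{-1}\|\nabla r_\varepsilon\|_{\Omega_\varepsilon}+\|\pi_\varepsilon\|_{L^2(\Omega_\varepsilon)/\mathbb R}+\|\nabla^2r_\varepsilon\|_{\omega_\varepsilon}+\|\nabla\pi_\varepsilon\|_{\omega_\varepsilon}\le C\varepsilon\|f\|_{W^{2,\infty}},\tag{2}$$
*with $C$ independent of $\varepsilon$ and $f$. If $\Omega$ is of class $C^2$, then (2) holds with $\Omega_\varepsilon$ in place of $\omega_\varepsilon$.*

This contains Wolf's convergence theorem [13, Theorem 2.3], which assumes $f\in W^{3,\infty}$. That statement differs in form in two ways.

First, its last two norms are taken over $\Omega''\cap\Omega_\varepsilon$ with $\Omega''\Subset\Omega$. This set lies in $\omega_\varepsilon$ for small $\varepsilon$. When $\Omega$ is smooth, as in [13], the last sentence of Theorem 2 covers all $\Omega''$ at once.

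Second, it uses $p_j-\lambda_\varepsilon^j$ in place of $p_j$, where $\lambda_\varepsilon^j=\langle p_j(\cdot/\varepsilon)\rangle_{\Omega_\varepsilon}$. These numbers are bounded, by (1) and $|\Omega_\varepsilon|\ge c>0$. So the extra term $\varepsilon\lambda_\varepsilon^jf_j$ is $O(\varepsilon)$ in $H^1$.

### 1.3 Earlier work and what is new

For periodic obstacles, Tartar [11] proved convergence to Darcy's law, and Masmoudi [9] proved uniform higher-order estimates. Rates in the energy norm are due to Marušić-Paloka and Mikelić [8], Jankowiak and Lozinski [4], Shen [10], and Balazi, Allaire and Omnes [1]. Lozinski [6] recently obtained such rates for $H^1$ data, using an inf-sup condition in a mesh-dependent norm. These error estimates treat neither interior defects nor second derivatives. The defect model is due to Blanc and Wolf [2]. To my knowledge, [13] contains the only previous proof of the $H^2$ error estimate in this model.

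The main difficulty is that $r_\varepsilon$ is not solenoidal, whereas (A5) applies only to solenoidal fields. Wolf removes the divergence by corrections that are small in $H^2$ and vanish on the obstacles. This takes nine non-periodic second-order correctors [13, Lemma 3.5] and a further $\varepsilon$-dependent correction [13, Lemma A.5]. Both constructions rest on $(\mathrm{A4})_1$. We replace them by two observations.

1. **The energy estimate needs only an $H^1$ correction.** Identity (7) below writes the divergence of the expansion as the divergence of an explicit small field. Tartar's restriction operator then makes that field vanish on the obstacles.
2. **The $H^2$ estimate needs no new correction.** For a constant vector $c$, the pair $(w_jc_j,p_jc_j)$ is an exact Stokes pair. On each cell we compare the solution with this pair, where $c$ is the value of the force at the centre.

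The construction of the correctors is also shorter. It avoids the trace estimates, the Newtonian potential and the pressure estimates on growing domains used in [13].

As by-products, $(\mathrm{A4})_1$ is dropped, $W^{3,\infty}$ becomes $W^{2,\infty}$, and the pressure corrector is bounded uniformly over the cells. We also prove the estimate up to $\partial\Omega$, which is announced without proof in [13, Remark 2.7].

Several ingredients are borrowed, and all are proved below. The restriction operator and its use to define a pressure by duality are Tartar's [11]; see [7] for a whole-space setting. Periodic vector potentials are classical [5], and are used for Darcy's law in [6, 10]. Lemma 5 and the cut-off in Section 3 follow [13]. Freezing is the familiar device from Schauder theory.

### 1.4 Classical facts

Besides basic Sobolev space theory, we use three facts. None involves $\varepsilon$ or any uniformity over the perturbed obstacles.

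**(F1)** Let $E$ be a bounded Lipschitz domain and $m\in\{0,1\}$. Every $g\in H_0^m(E)$ of mean zero is the divergence of some $b\in H_0^{m+1}(E)$ with $\|b\|_{H^{m+1}}\le C_E\|g\|_{H^m}$. Here $H_0^0=L^2$. Also, solenoidal fields in $C_c^\infty(E)$ are dense among solenoidal fields in $H_0^1(E)$. See [3, Theorems III.3.1 and III.3.3] and [12, Ch. I, Theorem 1.6].

**(F2)** A Stokes pair with $L^2$ force lies in $H^2_{\rm loc}\times H^1_{\rm loc}$. The periodic pair $(w_j^{\rm per},p_j^{\rm per})$ is $C^2\times C^1$ up to $\partial O^{\rm per}$ from the fluid side. See [3, Sections IV.4 and IV.7].

**(F3)** (Cattabriga) Let $E$ be a bounded $C^2$ domain and $(v,q)\in H_0^1(E)\times L^2(E)$. If $-\Delta v+\nabla q\in L^2(E)$ and $\operatorname{div}v\in H^1(E)$, then
$$\|\nabla^2v\|_E+\|\nabla q\|_E\le C_E\big(\|-\Delta v+\nabla q\|_E+\|\nabla\operatorname{div}v\|_E\big).$$
See [12, Ch. I, Proposition 2.3], and note that $\operatorname{div}v$ has mean zero. In this form the constant is unchanged when $E$ is dilated.

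Fact (F3) and the case $m=1$ of (F1) are used only for the boundary estimate in Section 5.

## 2. Three lemmas

We work at the scale of the cells. Let $\Lambda$ be either $\mathbb R^3$ or $\varepsilon^{-1}\Omega$, and put
$$I=\{k:Q_k\subset\Lambda\},\qquad G=\Lambda\setminus\bigcup_{k\in I}\overline{O_k}.$$
Thus $G=D$ or $G=\varepsilon^{-1}\Omega_\varepsilon$. Since $G$ is locally Lipschitz, $H_0^1(G)$ consists of the elements of $H^1(\mathbb R^3)$ that vanish a.e. outside $G$. Constants never depend on $k$ or $\varepsilon$.

By (A1), (A3) and $\alpha_k\to0$, there is a closed cube $K\subset Q$ such that every $\overline{O_k}$ lies in the interior of $K+k$. Fix $\theta\in C_c^\infty(Q)$ equal to $1$ near $K$. Put
$$\theta_k=\theta(\cdot-k),\qquad S_k=(Q''\setminus K)+k .$$
The shells $S_k$ are translates of one Lipschitz domain.

For $g\in L^2(Y_k)$, let $\mathcal B_kg\in H_0^1(Y_k)$ be the field of least $H^1$ norm with divergence $g-\langle g\rangle_{Y_k}$. The operators $\mathcal B_k$ are linear, and they are uniformly bounded by (A4).

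**Lemma 3 (Poincaré inequality).** *For $v\in H_0^1(G)$ we have $\|v\|_G\le C\|\nabla v\|_G$.*

*Proof.* Fix a ball $B_0\Subset O_0^{\rm per}$. By (A3), $B_0+k\subset O_k$ for all but finitely many $k$. For each such $k$, $v$ vanishes on a subset of $B(k,2)$ of measure at least some fixed $c>0$. If $k\in I$, take $B_0+k$. Otherwise take $B(y,1)\setminus\Lambda$ with $y\in Q_k\setminus\Lambda$, and use that $\Omega$ is Lipschitz.

Hence, for a fixed large $L$, every ball $B$ of radius $L$ contains a set of measure $c$ on which $v=0$. This gives $\|v\|_B^2\le C\|\nabla v\|_B^2$. Integrate over the centre of $B$. ∎

**Lemma 4 (restriction operator).** *There is a linear map $R:H_0^1(\Lambda)\to H_0^1(G)$ of norm at most $C$ that preserves boundedness of supports. If $\operatorname{div}h=0$ on $O_k$ for all $k\in I$, then $\operatorname{div}Rh=\operatorname{div}h$.*

*Proof.* Put
$$Rh=h-\sum_{k\in I}\big(\theta_kh-\mathcal B_k\operatorname{div}(\theta_kh)\big).$$
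The $k$th summand lies in $H_0^1(Q_k)$, equals $h$ on $O_k$, and has norm at most $C\|h\|_{H^1(Q_k)}$. This proves the first assertion. If $\operatorname{div}h=0$ on $O_k$, then $\operatorname{div}(\theta_kh)$ vanishes on $O_k$ and so has mean zero on $Y_k$. The $k$th summand is then solenoidal. ∎

**Lemma 5 (removing the pressure from (A5)).** *For $(v,q,g)$ as in (A5),*
$$\|v\|_{H^2(Y_k)}+\|\nabla q\|_{Y_k}\le C\big(\|g\|_{Y_k''}+\|v\|_{H^1(Y_k'')}\big).$$

*Proof.* Testing $-\Delta v+\nabla q=g$ with $\mathcal B_kq$ gives
$$\|q-\langle q\rangle_{Y_k}\|_{Y_k}\le C\big(\|g\|_{Y_k}+\|\nabla v\|_{Y_k}\big).\tag{3}$$
By (F1), the same estimate holds with $S_k$ in place of $Y_k$. These two sets cover $Y_k''$, and their intersection has measure $|Q\setminus K|>0$. Comparing the two means on the intersection gives
$$\|q-\langle q\rangle_{Y_k}\|_{Y_k''}\le C\big(\|g\|_{Y_k''}+\|\nabla v\|_{Y_k''}\big).$$
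Now apply (A5) to $(v,q-\langle q\rangle_{Y_k})$. ∎

Estimate (3) uses only the momentum equation in $Y_k$. It does not require $\operatorname{div}v=0$.

## 3. The correctors: proof of Proposition 1

Take $\Lambda=\mathbb R^3$. Fix $j$ and drop it from the notation for the correctors. The set
$$N=\bigcup_k\{y\in Q_k:\operatorname{dist}(y,\partial O_k^{\rm per})\le2\alpha_k\}$$
has measure at most $C\sum_k\alpha_k<\infty$. We express the data of the problem for $\tilde w$ through bounded functions that vanish in $D\setminus N$.

**The force.** By (F2), the stress $\nabla w^{\rm per}-p^{\rm per}\,\mathrm{Id}$ extends from the periodic fluid region to a periodic Lipschitz matrix field $\sigma$ on $\mathbb R^3$. In the sense of distributions,
$$T:=e_j+\Delta w^{\rm per}-\nabla p^{\rm per}=(e_j+\operatorname{div}\sigma)-\operatorname{div}(\mathbf 1_{O^{\rm per}}\sigma).$$
Both $e_j+\operatorname{div}\sigma$ and $\mathbf 1_{O^{\rm per}}\sigma$ are bounded and vanish a.e. outside $O^{\rm per}$. By (A3), $O^{\rm per}\cap D\subset N$, so both lie in $L^2(D)$. Hence $T\in H^{-1}(D)$.

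**The boundary values.** Put
$$d_k=\operatorname{dist}(\cdot,O_k^{\rm per}),\qquad \chi_k=\min\{1,(2-d_k/\alpha_k)_+\},\qquad a=\sum_k\theta_k\chi_kw^{\rm per}.$$
The field $w^{\rm per}$ is Lipschitz on $\mathbb R^3$, so $|w^{\rm per}|\le Cd_k$. Hence $|w^{\rm per}||\nabla\chi_k|\le C$, and $a$ is bounded and Lipschitz. It vanishes outside $N$, so $a\in H^1(\mathbb R^3)$.

By (A3), $a=w^{\rm per}$ on $O$, and in particular $\operatorname{div}a=0$ there. By Lemma 4, $Ra-a$ is solenoidal and equals $-w^{\rm per}$ on $O$.

**The velocity.** Let $V=\{\phi\in H_0^1(D):\operatorname{div}\phi=0\}$. By Lemma 3 and the Lax–Milgram theorem, there is $\tilde w\in Ra-a+V$ such that
$$\ell:=T+\Delta\tilde w\in H^{-1}(D)$$
vanishes on $V$. The field $w=w^{\rm per}+\tilde w$ is solenoidal and vanishes on $O$.

**The pressure.** By the Riesz representation theorem, there is a vector field $z\in H^1(\mathbb R^3)$ with
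$$\ell(R\phi)=\int_{\mathbb R^3}(z\cdot\phi+\nabla z:\nabla\phi)\qquad\text{for all }\phi\in H^1(\mathbb R^3).$$
If $\phi$ is the curl of a test field, then $R\phi\in V$. Therefore $(1-\Delta)\operatorname{curl}z=0$, and so $\operatorname{curl}z=0$ by the Fourier transform. By Sobolev's inequality, $z=\nabla\zeta$ for some $\zeta\in L^6(\mathbb R^3)$.

If $\phi\in C_c^\infty(D)$, then $R\phi-\phi\in V$, so $\ell(\phi)=\ell(R\phi)$. This says that
$$\ell=z-\Delta z=\nabla(\zeta-\operatorname{div}z)\quad\text{in }D.\tag{4}$$
Taking $\tilde p=\zeta-\operatorname{div}z\in L^6+L^2$ gives a corrector.

**The bounds.** Now let $(w,p)$ be any corrector. Since $\tilde w=-a$ on $O$, we have $\tilde w\in H^1(\mathbb R^3)$. By the density statement in (F1), $\ell=T+\Delta\tilde w=\nabla\tilde p$ vanishes on the elements of $V$ with bounded support. Only such elements were used to derive (4). As $D$ is connected, it follows that $\tilde p\in L^2+L^6+\mathbb R$.

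Thus $\|w\|_{H^1(Y_k'')}+\|p\|_{Y_k''}\le C$, and Lemma 5 gives (1). ∎

By Hölder's inequality, $\|\zeta-\operatorname{div}z\|_{\Omega/\varepsilon}\le C\varepsilon^{-1}$. This recovers the pressure bound in [13, Theorem 2.1].

## 4. Proof of estimate (2)

Take $\Lambda=\varepsilon^{-1}\Omega$. Extend $f$ by zero and normalize $\|f\|_{W^{2,\infty}}=1$. Put
$$F=f(\varepsilon\,\cdot),\qquad U=\varepsilon^{-2}u_\varepsilon(\varepsilon\,\cdot),\qquad P=\varepsilon^{-1}p_\varepsilon(\varepsilon\,\cdot).$$
Then $(U,P)$ is a Stokes pair in $G$ with force $F$, and
$$|F|\le C,\qquad|\nabla F|+|\nabla^2F|\le C\varepsilon .$$
The rescaled errors are
$$v=U-w_jF_j\in H_0^1(G),\qquad q=P-p_jF_j .$$
Choose the additive constant in $P$ so that $\langle q\rangle_G=0$. After a change of variables, (2) becomes
$$\|v\|_{H^1(G)}+\varepsilon\|q\|_G+\|\nabla^2v\|_{\omega_\varepsilon/\varepsilon}+\|\nabla q\|_{\omega_\varepsilon/\varepsilon}\le C\varepsilon^{-1/2}.\tag{5}$$
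Since $\#I\le C\varepsilon^{-3}$, the right side corresponds to an error of size $\varepsilon$ on each cell.

Call $k$ *inner* if $Q_k''\subset\Lambda$. In that case $G\cap Q_k''=D\cap Q_k''=Y_k''$. By the choice of $\rho$, the index $k$ is inner whenever $\overline{Q_k}$ meets $\omega_\varepsilon/\varepsilon$ or $\operatorname{supp}F$. In particular, $G$ and $D$ coincide near $\operatorname{supp}F$.

### Step 1. Two identities

The corrector equations and the product rule give, in $G$,
$$-\Delta v+\nabla q=g:=2\,\partial_iw_j\,\partial_iF_j+w_j\Delta F_j-p_j\nabla F_j .\tag{6}$$
By (1), $\|g\|_{Y_k}\le C\varepsilon$ for every $k$. Since $g$ vanishes outside the inner cells, $\|g\|_G\le C\varepsilon^{-1/2}$.

The field $w_j^{\rm per}-Ae_j$ is periodic, solenoidal and of mean zero. It therefore equals $\operatorname{curl}\Phi_j$, where
$$\Phi_j=\operatorname{curl}(-\Delta)^{-1}(w_j^{\rm per}-Ae_j)\in H^1(\mathbb R^3/\mathbb Z^3).$$
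Since $Ae_j\cdot\nabla F_j=\operatorname{div}(AF)=0$, we have
$$\operatorname{div}(\Phi_j\times\nabla F_j)=\operatorname{curl}\Phi_j\cdot\nabla F_j=w_j^{\rm per}\cdot\nabla F_j .$$
Adding $\operatorname{div}(\tilde w_jF_j)=\tilde w_j\cdot\nabla F_j$ gives, in all of $\mathbb R^3$,
$$-\operatorname{div}v=w_j\cdot\nabla F_j=\operatorname{div}h,\qquad h:=\Phi_j\times\nabla F_j+\tilde w_jF_j\in H_0^1(\Lambda).\tag{7}$$
The first term of $h$ has $H^1$ norm at most $C\varepsilon$ on each cell. The second has $H^1(\mathbb R^3)$ norm at most $C$. Hence $\|h\|_{H^1}\le C\varepsilon^{-1/2}$.

### Step 2. The energy estimate

By (7), $\operatorname{div}h$ vanishes on the obstacles, because $w_j$ does. By Lemma 4, $\phi=v+Rh$ is therefore a solenoidal element of $H_0^1(G)$. Testing (6) with it gives
$$\|\nabla\phi\|_G^2=\int_Gg\cdot\phi+\int_G\nabla(Rh):\nabla\phi .$$
By Lemmas 3 and 4,
$$\|v\|_{H^1(G)}\le C\big(\|g\|_G+\|h\|_{H^1}\big)\le C\varepsilon^{-1/2}.\tag{8}$$

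The pressure $q$, extended by zero, has mean zero on $\Lambda$. By (F1) on $\Omega$ and a dilation, $q=\operatorname{div}\psi$ for some $\psi\in H_0^1(\Lambda)$ with $\|\psi\|_{H^1}\le C\varepsilon^{-1}\|q\|_G$. By Lemma 4, $\operatorname{div}R\psi=q$. Testing (6) with $R\psi$ gives
$$\|q\|_G^2=\int_G\nabla v:\nabla(R\psi)-\int_Gg\cdot R\psi\le C\varepsilon^{-1}\big(\|\nabla v\|_G+\|g\|_G\big)\|q\|_G .$$
Hence $\varepsilon\|q\|_G\le C\varepsilon^{-1/2}$. This bounds the first two terms of (5).

### Step 3. Freezing the force

Put $m_k=\|v\|_{H^1(Q_k'')}+\varepsilon$. The sets $Q_k''$ have bounded overlap, so (8) gives
$$\sum_{k\in I}m_k^2\le C\varepsilon^{-1}.\tag{9}$$

Fix an inner $k$ and put $\delta=F-F(k)$. Then $\|\delta\|_{W^{2,\infty}(Q_k'')}\le C\varepsilon$. The pair
$$(v+w_j\delta_j,\ q+p_j\delta_j)=\big(U-w_jF_j(k),\ P-p_jF_j(k)\big)$$
is a Stokes pair in $Y_k''$ with force $\delta$, and its velocity vanishes on $\partial O_k$. Lemma 5 gives
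$$\|v+w_j\delta_j\|_{H^2(Y_k)}+\|\nabla(q+p_j\delta_j)\|_{Y_k}\le C\big(\|\delta\|_{Y_k''}+\|v+w_j\delta_j\|_{H^1(Y_k'')}\big)\le Cm_k .$$
By (1), $\|w_j\delta_j\|_{H^2(Y_k)}+\|p_j\delta_j\|_{H^1(Y_k)}\le C\varepsilon$. Therefore
$$\|v\|_{H^2(Y_k)}+\|\nabla q\|_{Y_k}\le Cm_k\qquad\text{for every inner }k.\tag{10}$$

By (F2), $(v,q)\in H^2_{\rm loc}(G)\times H^1_{\rm loc}(G)$, so the faces of the cells contribute nothing. Square (10), sum over the inner $k$, and use (9). This proves (5), and hence (2). ∎

The uniform estimate [13, Theorem 2.2] was not needed. It follows for any $L^2$ force by applying Step 2 with $(v,q,g,h)=(U,P-\langle P\rangle_G,F,0)$ and summing Lemma 5 over the inner cells.

## 5. The estimate up to the boundary

Assume now that $\Omega$ is of class $C^2$. We must show that $\|\nabla^2v\|_G+\|\nabla q\|_G\le C\varepsilon^{-1/2}$. We split off one piece around each obstacle and apply (F3) to the rest.

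For $k\in I$ put
$$v^k=\theta_kv,\qquad q^k=\theta_k(q-\langle q\rangle_{Y_k}).$$
By (3) and (6), $\|q-\langle q\rangle_{Y_k}\|_{Y_k}\le Cm_k$. We claim that
$$\|v^k\|_{H^2(Y_k)}+\|\nabla q^k\|_{Y_k}\le Cm_k\qquad\text{for every }k\in I.\tag{11}$$

For inner $k$ this follows from (10). For any other $k\in I$ we have $F=0$ on $Q_k$, so $(v,q)$ is a Stokes pair in $Y_k$ with zero force. Then $\operatorname{div}v^k=\nabla\theta_k\cdot v$ lies in $H_0^1(S_k)$ and has mean zero. By (F1) on the fixed shell, it equals $\operatorname{div}b$ for some $b\in H_0^2(S_k)$ with $\|b\|_{H^2}\le Cm_k$. Thus $(v^k-b,q^k)$ is a Stokes pair in $Y_k''$ whose velocity vanishes on $\partial O_k$. Its force is
$$\Delta b-2\,\partial_i\theta_k\,\partial_iv-v\,\Delta\theta_k+(q-\langle q\rangle_{Y_k})\nabla\theta_k,$$
which has $L^2$ norm at most $Cm_k$. Lemma 5 now gives (11).

Consider the remainder
$$(v^*,q^*)=(v,q)-\sum_{k\in I}(v^k,q^k).$$
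For each $k\in I$ it equals the constant pair $(0,\langle q\rangle_{Y_k})$ on $(K+k)\setminus\overline{O_k}$. Extend it into $O_k$ by the same constants. Then $(v^*,q^*)\in H_0^1(\Lambda)\times L^2(\Lambda)$. In $G$ we have
$$-\Delta v^*+\nabla q^*=g-\sum_{k\in I}(-\Delta v^k+\nabla q^k),\qquad \operatorname{div}v^*=-w_j\cdot\nabla F_j-\sum_{k\in I}\operatorname{div}v^k .$$
Both left sides vanish in a neighbourhood of each $\overline{O_k}$, $k\in I$. So the bound on $g$, together with (1), (9) and (11), gives
$$\|-\Delta v^*+\nabla q^*\|_\Lambda+\|\nabla\operatorname{div}v^*\|_\Lambda\le C\varepsilon^{-1/2}.$$
The constant in (F3) is the same for $\Lambda$ as for $\Omega$. Hence $\|\nabla^2v^*\|_\Lambda+\|\nabla q^*\|_\Lambda\le C\varepsilon^{-1/2}$.

The pieces $(v^k,q^k)$ have disjoint supports. Adding them back and using (9) and (11) gives
$$\|\nabla^2v\|_G+\|\nabla q\|_G\le C\varepsilon^{-1/2}.$$
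This completes the proof of Theorem 2. ∎
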